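\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,bm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}^+}
\newcommand{\wG}{\widetilde{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Free infinite divisibility for beta, beta prime and Student t-distributions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hasebe's theorem on the free infinite divisibility of beta,
beta prime and Student t-distributions. The positive results come from one criterion,
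which involves only the density and is proved by counting zeros. The negative results
come from the Schwarz--Pick and Harnack inequalities. The same arguments decide every
value of the parameters in the three families.
\end{abstract}

\section{Introduction}
\subsection{Beta, beta prime and t-distributions}
A probability measure on $\real$ is \emph{freely infinitely divisible} (FID) if it has an
$n$th root under free additive convolution for every $n\geq1$. The basic examples are the
semicircle law and the free Poisson law of rate one. Both are affine images of members of
the first of the following families, the \emph{beta}, \emph{beta prime} and
\emph{Student t-distributions}:
\begin{align*}
\bm{\beta}_{p,q}(dx)&:=\frac{1}{B(p,q)}\,x^{p-1}(1-x)^{q-1}\,1_{(0,1)}(x)\,dx, && p,q>0,\\
\bm{\beta}'_{p,q}(dx)&:=\frac{1}{B(p,q)}\,x^{p-1}(1+x)^{-p-q}\,1_{(0,\infty)}(x)\,dx, && p,q>0,\\
\mathbf{t}_q(dx)&:=\frac{1}{B(\frac12,q-\frac12)}\,(1+x^2)^{-q}\,dx, && q>\tfrac12.
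\end{align*}
Their Voiculescu transforms are rarely explicit, so one has to work with analytic
continuations of Cauchy transforms. Belinschi, Bo\.zejko, Lehner and Speicher
\cite{BBLS11} showed in this way that the Gaussian is FID. Hasebe then obtained the
following result, in which
\[
\mathcal{I}:=\bigcup_{n\geq1}\Big(\frac{2n-1}{2n},\frac{2n}{2n+1}\Big)\cup
\bigcup_{n\geq1}\Big(\frac{2n+2}{2n+1},\frac{2n+1}{2n}\Big)\subset\Big(\frac12,\frac32\Big).
\]

\begin{thm}[{\cite[Theorem 1.2]{H14}}]\label{old}
\begin{enumerate}[\rm(1)]
\item $\bm{\beta}_{p,q}$ is FID when $p,q\geq\frac32$, and when $\min\{p,q\}\leq\frac12$ and $p+q\geq2$.
\item $\bm{\beta}_{p,q}$ is not FID when $p,q\leq1$, and when $p$ or $q$ lies in $\mathcal I$.
\item $\bm{\beta}'_{p,q}$ is FID when $p\leq\frac12$ or $p\geq\frac32$.
\item $\bm{\beta}'_{p,q}$ is not FID when $p\in\mathcal I$.
\item $\mathbf{t}_q$ is FID when $q\in(\frac12,2]\cup\bigcup_{n\geq1}[2n+\frac14,2n+2]$.
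\end{enumerate}
\end{thm}

\subsection{Earlier proofs}
The proof in \cite{H14} writes the Cauchy transforms as hypergeometric functions,
excludes critical points by differential equations, and traces the curves on which the
transforms are real. The t-distributions need a separate criterion for symmetric measures.
The negative results need an expansion of the Cauchy transform on the Riemann surface of
the logarithm.

Closest to our positive criterion are those of Hasebe \cite[Section 3.2]{H16} and of
Morishita and Ueda \cite[Theorem 3.2]{MU}, the former building on \cite{BH13}. They apply
the argument principle on contours made of segments and circular arcs, and they keep the
image of a segment out of the lower half-plane by assuming that the continued density has
nonpositive real part there. We owe this idea to them. These arguments recover some cases
of Theorem \ref{old}, and they rely on the expansion from \cite{H14} at the edges of the
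support. The case $p\leq\frac12$, $q\geq\frac32$, $p+q<2$ of the beta distribution was
added in \cite[Theorem 3.4]{H16}. On the negative side, Yu \cite{Y26} recently excluded
further beta distributions by Hankel determinants of free cumulants.

\subsection{Main results}
We prove the following theorem, which contains all five parts of Theorem \ref{old}.

\begin{thm}\label{main}
\begin{enumerate}[\rm(1)]
\item $\bm{\beta}_{p,q}$ is FID if and only if $p,q\notin(\frac12,\frac32)$ and $\max\{p,q\}\geq\frac32$.
\item $\bm{\beta}'_{p,q}$ is FID if and only if $p\notin(\frac12,\frac32)$.
\item $\mathbf{t}_q$ is FID for every $q>\frac12$.
\end{enumerate}
\end{thm}

The exclusion of the whole interval $(\frac12,\frac32)$ and assertion (3) were conjectured
in \cite[Sections 5.3 and 6]{H14}. We know of no earlier proof of either.

For the positive results we let the density $f$ choose the domain. The continued Cauchy
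transform $G$ can have negative imaginary part below the real axis only where $\re f>0$,
so we work on the region $|\arg f|<\frac\pi2$. There the number of solutions of $G=w$
equals the number of solutions of $f=T$ for a large constant $T$, and the latter is read
off from the formula for $f$. We never compute $G$, expand it, or look for its critical
points. For the negative results we use that $1/G$ has a derivative with positive real
part whenever the measure is FID. This limits the growth of the derivative at an edge of
the support, and no continuation through the support is needed.

\begin{cor}
The gamma distribution with shape parameter $p$ is FID if and only if
$p\notin(\frac12,\frac32)$. Every inverse gamma distribution is FID.
\end{cor}

Indeed, the gamma and inverse gamma laws of shape $p$ are the weak limits, as
$q\to\infty$, of $\bm{\beta}_{p,q}$ dilated by $q$ and of $\bm{\beta}'_{q,p}$ dilated by
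$1/q$. The negative assertion is a case of Theorem \ref{edge}.

Section \ref{sec2} lists the facts that we quote and proves the criterion. Section
\ref{sec3} applies it to beta and beta prime distributions. Section \ref{sec4} proves the
negative results, and Section \ref{sec5} treats the t-distributions. No result of
\cite{H14,H16,MU} is used.

\section{Free infinite divisibility}\label{sec2}
\subsection{Preliminaries}
We write $\comp^+$, $\comp^-$ and $\Hp$ for the open upper, lower and right half-planes.
Powers, logarithms and arguments take their principal values. For a probability measure
$\mu$ on $\real$, put
\[
\wG_\mu(z):=\int_\real\frac{\mu(dx)}{z-x},\qquad z\in\comp\setminus\operatorname{supp}\mu .
\]
This function maps $\comp^\pm$ into $\comp^\mp$. Its restriction $G_\mu$ to $\comp^+$ is
the \emph{Cauchy transform}, and $F_\mu:=1/G_\mu$ satisfies $\im F_\mu(z)\geq\im z$.

We take two facts from free probability. First, the class of FID measures is closed under
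affine maps of $\real$ and under weak limits (for the latter see
\cite[Theorem 5.13]{BT06}). Second, by \cite{BV93}, $F_\mu$ has an analytic right inverse
$F_\mu^{-1}:\Gamma\to\comp^+$ on a truncated cone $\Gamma\subset\comp^+$, and $\mu$ is FID
if and only if the \emph{Voiculescu transform} $F_\mu^{-1}(w)-w$ extends to an analytic map
$\comp^+\to\comp^-\cup\real$. By the identity theorem, the second fact can be stated as
follows.

\begin{thm}[{\cite[Theorem 5.10]{BV93}}]\label{BV}
A probability measure $\mu$ is FID if and only if there is an analytic function $H$ on
$\comp^+$ such that
\[
H(F_\mu(z))=z\quad\text{and}\quad \im H(w)\leq\im w\qquad\text{for all }z,w\in\comp^+.
\]
\end{thm}

We use the argument principle in the following standard form.

\begin{lem}\label{count}
Let $D\subset\comp$ be open, and let $h_t(z)$ be continuous in $(t,z)\in[0,1]\times D$ and
analytic in $z$. If the zeros of all the $h_t$ lie in one compact set $K\subset D$, then
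$h_0$ and $h_1$ have the same finite number of zeros, counted with multiplicity.
\end{lem}
\begin{proof}
Take a cycle in $D\setminus K$ with winding number $1$ about $K$ and $0$ about
$\comp\setminus D$. The integral of $h_t'/(2\pi i h_t)$ over it counts the zeros of $h_t$
and is continuous in $t$.
\end{proof}

\subsection{A sufficient condition in terms of the density}
\begin{defi}
Let $f:\real\to[0,\infty)$ be integrable and uniformly H\"older continuous, and suppose
that $I:=\{f>0\}$ is a nonempty open interval. We say that $f$ satisfies
\emph{condition} (P) if there is an open set $U\subset\comp^-$ such that
$D:=\comp^+\cup I\cup U$ is open, $f|_I$ extends to an analytic function (still written
$f$) on a neighborhood of $I\cup U$, and:
\begin{enumerate}[(P1)]
\item the set $\{z\in I\cup U: f(z)\in K\}$ is compact for every compact $K\subset\Hp$;
\item for all large $T>0$, the function $f-T$ has at most one zero in $U$, counted with
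multiplicity.
\end{enumerate}
\end{defi}
Multiplying $f$ by a positive constant does not affect this condition.

\begin{thm}\label{crit}
If the density $f$ of a probability measure $\mu$ satisfies {\rm(P)}, then $\mu$ is FID.
\end{thm}
\begin{proof}
Being integrable and uniformly continuous, $f$ vanishes at $\pm\infty$. Moreover
$\wG:=\wG_\mu$ is bounded on $\comp\setminus\real$, say by $B$. Indeed, for $z=x+iy$ with
$y\neq0$,
\[
\wG(z)=\int_{|t-x|>1}\frac{f(t)}{z-t}\,dt+\int_{|t-x|\leq1}\frac{f(t)-f(x)}{z-t}\,dt
-2if(x)\arctan\frac1y,
\]
and each of the three terms is bounded.

\emph{Step 1: Continuation.} The function $G_\mu$ extends to an analytic function $G$ on
$D$ with
\begin{equation}\label{cont}
G(z)=\wG(z)-2\pi i f(z),\qquad z\in U.
\end{equation}
This is the usual jump formula. Take a small disc centered at a point of $I$, and replace
its real diameter by its lower semicircle in the integral $\int f(t)(z-t)^{-1}dt$. The new
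integral is analytic in the disc. By the residue theorem it equals $G_\mu$ in the upper
half of the disc and $\wG-2\pi if$ in the lower half.

\emph{Step 2: For compact $K\subset\comp^-$, the set $G^{-1}(K)$ lies in a compact subset
of $D$.} Choose $\delta,R>0$ such that $\im w\leq-\delta$ and $|w|\leq R$ on $K$.
On $\comp^+$, the function $-\frac1\pi\im G$ is the Poisson integral of $f$. It therefore
extends continuously to $\comp^+\cup\real\cup\{\infty\}$, with value $0$ at $\infty$ and on
$\real\setminus I$. Hence $\{z\in\comp^+\cup I:\im G(z)\leq-\delta\}$ is compact.
If instead $z\in U$ and $G(z)\in K$, then (\ref{cont}) and $\im\wG(z)>0$ give
\[
2\pi\re f(z)=\im\wG(z)-\im G(z)\geq\delta,\qquad 2\pi|f(z)|\leq B+R.
\]
By (P1), all such $z$ lie in a compact subset of $I\cup U$.

\emph{Step 3: $G$ takes each value $w\in\comp^-$ exactly once.} Let $N(w)$ be the number
of zeros of $G-w$ in $D$, with multiplicity. Moving $w$ along a segment, we see from
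Step 2 and Lemma \ref{count} that $N$ is constant on $\comp^-$. It is at least $1$, because
$G(i)\in\comp^-$.

Now take $w=-2\pi iT$, where $T>B+\max_\real f$ is so large that (P2) applies. Since
$|G|\leq B$ on $\comp^+\cup I$, all zeros of $G-w$ are in $U$. By (\ref{cont}) they are the
zeros of $h_1$, where
\[
h_t:=f-T-\frac{t}{2\pi i}\,\wG\quad\text{on }U,\qquad 0\leq t\leq1.
\]
The zeros of every $h_t$ belong to $\{z\in I\cup U:|f(z)-T|\leq B\}$. This set is compact
by (P1), and it misses $I$ by the choice of $T$. So $h_1$ has as many zeros as $h_0=f-T$,
and (P2) gives $N(w)\leq1$.

\emph{Step 4: Conclusion.} For $w\in\comp^+$, let $H(w)$ be the unique point of $D$ at
which $G$ equals $1/w$. Then $H$ is analytic, and $H(F_\mu(z))=z$ for $z\in\comp^+$.
If $H(w)\in\comp^+$, then $w=F_\mu(H(w))$, so that $\im H(w)\leq\im w$. Otherwise
$\im H(w)\leq0<\im w$. Theorem \ref{BV} shows that $\mu$ is FID.
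\end{proof}

\section{Free infinite divisibility for beta and beta prime distributions}\label{sec3}
For $p\leq\frac12$ the beta density is unbounded, so we first move its singularity off the
support. (Morishita and Ueda \cite[Section 4]{MU} approximate $\bm{\beta}_{p,3/2}$ in the
same way.) For $\varepsilon>0$ and $0<x<1$, put
\begin{equation}\label{fdef}
f_{p,q}^\varepsilon(x):=
\begin{cases}
x^{p-1}(1-x)^{q-1}, & p\geq\frac32,\\[3pt]
x^{1/2}(x+\varepsilon)^{p-3/2}(1-x)^{q-1}, & 0<p\leq\frac12,
\end{cases}
\end{equation}
and let $f_{p,q}^\varepsilon=0$ elsewhere on $\real$. In both cases
\begin{equation}\label{mono}
f_{p,q}^\varepsilon(x)\nearrow x^{p-1}(1-x)^{q-1}\quad\text{as }\varepsilon\searrow0,\qquad 0<x<1.
\end{equation}

\begin{lem}\label{betaP}
If $p\notin(\frac12,\frac32)$ and $q\geq\frac32$, then $f=f_{p,q}^\varepsilon$ satisfies
{\rm(P)}.
\end{lem}
\begin{proof}
The function $f$ is H\"older continuous and $I=(0,1)$. Taking the logarithm of each factor
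in (\ref{fdef}), we write $f=e^L$ with $L$ analytic on $\comp^+\cup I\cup\comp^-$. Put
\[
\theta:=\im L,\qquad U:=\{z\in\comp^-:|\theta(z)|<\tfrac\pi2\},\qquad
\zeta:=\begin{cases}\infty,&p\geq\frac32,\\ -\varepsilon,&p\leq\frac12.\end{cases}
\]
Since $\theta=0$ on $I$, the set $\comp^+\cup I\cup U$ is open. We claim that, as
$z\in\comp^-\cup I$ tends to a point $\xi\in(\real\cup\{\infty\})\setminus I$,
\begin{equation}\label{bdry}
f(z)\to0\ \text{ if }\xi\in\{0,1\},\qquad |f(z)|\to\infty\ \text{ if }\xi=\zeta,\qquad
\liminf|\theta(z)|\geq\frac\pi2\ \text{ otherwise}.
\end{equation}
The first two assertions are clear. For the third, the limit of $\theta$ is $(q-1)\pi$ for
$\xi>1$. For $\xi<0$ it is $(1-p)\pi$, except that it is $-\frac\pi2$ when $p\leq\frac12$
and $-\varepsilon<\xi<0$. All these numbers have modulus at least $\frac\pi2$. There remains
the case $p\leq\frac12$, $\xi=\infty$. Here, with $\alpha=-\arg z\in(0,\pi)$,
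\[
\theta(z)=(1-p)\alpha+(q-1)(\pi-\alpha)+o(1)\geq\frac\pi2+o(1).
\]

(P1)\, Let $z_n\in I\cup U$ and $f(z_n)\in K$, where $K\subset\Hp$ is compact. Then
$|f(z_n)|$ is bounded away from $0$ and $\infty$, and
$|\theta(z_n)|=|\arg f(z_n)|\leq\frac\pi2-\delta$ for some $\delta>0$. By (\ref{bdry}), a
subsequence converges to a point $z\in\comp^-\cup I$. By continuity, $z\in I\cup U$ and
$f(z)\in K$.

(P2)\, For $z\in U$, the equation $f(z)=T$ means $L(z)=\log T$, and in particular
$\theta(z)=0$. By (\ref{bdry}), its solutions lie in any given neighborhood of $\zeta$ once
$T$ is large. Near $\zeta$ we use the coordinate $s=1/z$ with $k=p+q-2$ if $p\geq\frac32$,
and $s=z+\varepsilon$ with $k=\frac32-p$ if $p\leq\frac12$. Then $k>0$, and in $\comp^-$ we
have $L=-k\log s+g(s)$ with $g$ analytic at $s=0$. Thus $e^{-L/k}=s\,e^{-g(s)/k}$ is
univalent near $s=0$. So $L=\log T$ has at most one solution there, and that solution is
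simple.
\end{proof}

\begin{thm}\label{pos}
Let $p\notin(\frac12,\frac32)$. Then $\bm{\beta}_{p,q}$ and $\bm{\beta}_{q,p}$ are FID for
$q\geq\frac32$, and $\bm{\beta}'_{p,q}$ is FID for every $q>0$.
\end{thm}
\begin{proof}
Let $q\geq\frac32$. By Lemma \ref{betaP} and Theorem \ref{crit}, the probability measures
with densities proportional to $f_{p,q}^\varepsilon$ are FID. By (\ref{mono}) they converge
weakly to $\bm{\beta}_{p,q}$, which is therefore FID. So is its image $\bm{\beta}_{q,p}$
under $x\mapsto1-x$.

Now let $q>0$ and $M(z):=z/(1+z)$. Then
\[
x^{p-1}(1+x)^{-p-q}=M(x)^{p-1}(1-M(x))^{q+1},\qquad x>0.
\]
Hence the functions $g^\varepsilon:=(f_{p,q+2}^\varepsilon\circ M)\,1_{(0,\infty)}$ increase
to a multiple of the density of $\bm{\beta}'_{p,q}$ as $\varepsilon\searrow0$. They are
integrable, and they are uniformly H\"older continuous because $M$ is Lipschitz on
$[0,\infty)$. Lemma \ref{betaP} applies to $f_{p,q+2}^\varepsilon$, since $q+2>\frac32$, and
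provides a set $U$. The M\"obius map $M$ preserves $\comp^+$ and $\comp^-$ and sends
$(0,\infty)$ onto $(0,1)$, so $g^\varepsilon$ satisfies (P) with the set $M^{-1}(U)$.
We conclude as before.
\end{proof}

\section{Criteria for non free infinite divisibility}\label{sec4}
\subsection{An inequality for the reciprocal Cauchy transform}
The next lemma is not new in substance. It is an infinitesimal form of an estimate of
Belinschi and Bercovici \cite[Theorem 4.6]{BB05} (see also Biane \cite{B97}), which was
used in \cite[Section 5.2]{H14} to treat the case $p,q\leq1$.

\begin{lem}\label{half}
If $\mu$ is FID, then $\re F_\mu'(z)>\frac12$ for all $z\in\comp^+$.
\end{lem}
\begin{proof}
With $H$ as in Theorem \ref{BV}, the function $\psi(w):=w-H(w)$ maps $\comp^+$ into
$\comp^+\cup\real$. The Schwarz--Pick lemma gives $|\psi'(w)|\leq\im\psi(w)/\im w$.
At $w=F_\mu(z)$ this reads
\[
\Big|1-\frac1{F_\mu'(z)}\Big|\leq\frac{\im F_\mu(z)-\im z}{\im F_\mu(z)}<1.
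\]
Thus $|F_\mu'(z)-1|<|F_\mu'(z)|$, which is the assertion.
\end{proof}

\begin{prop}\label{two}
If $p,q<1$, then $\bm{\beta}_{p,q}$ is not FID.
\end{prop}
\begin{proof}
Let $\mu=\bm{\beta}_{p,q}$. For $a\in\{0,1\}$ we have
$-\im G_\mu(a+iy)\geq\mu([a-y,a+y])/(2y)\to\infty$ as $y\searrow0$. Hence
$F_\mu(1+iy)-F_\mu(iy)\to0$. If $\mu$ were FID, the real part of this difference would be
$\int_0^1\re F_\mu'(x+iy)\,dx>\frac12$.
\end{proof}

\subsection{The mass near an edge of the support}
\begin{thm}\label{edge}
Let $\mu$ be a probability measure on $[0,\infty)$. Suppose that, for some
$p\in(\frac12,\frac32)$ and $c,C>0$,
\[
c\,r^p\leq\mu([0,r])\leq C\,r^p\qquad\text{for all small }r>0.
\]
Then $\mu$ is not FID.
\end{thm}
\begin{proof}
The function $\wG_\mu$ has no zero in $\comp\setminus[0,\infty)$, so $F:=1/\wG_\mu$ is
analytic there, and $F(\bar z)=\overline{F(z)}$. Suppose that $\mu$ is FID. By Lemma
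\ref{half}, symmetry and continuity, $\re F'\geq\frac12$ on $\comp\setminus[0,\infty)$.
So $u(v):=\re F'(-v^2)$ is a positive harmonic function on $\Hp$. Harnack's inequality
gives $u(v)\leq u(1)/v$ for $0<v<1$, that is,
\begin{equation}\label{harnack}
F'(-r)=O(r^{-1/2})\qquad\text{as }r\searrow0.
\end{equation}

Since $\frac12<p<\frac32$, we can choose $s$ with
\[
\max\{0,1-p\}<s<\frac34-\frac p2 .
\]
Then $s\in(0,1)$, and $J:=\int x^{s-1}\mu(dx)$ is finite because $\mu([0,r])\leq Cr^p$ and
$1-s<p$. Using $x+r\geq r^sx^{1-s}$ in the denominator, we obtain for small $r>0$
\[
F'(-r)=\frac{\int(x+r)^{-2}\,\mu(dx)}{\big(\int(x+r)^{-1}\,\mu(dx)\big)^2}
\geq\frac{(2r)^{-2}\mu([0,r])}{J^2r^{-2s}}\geq\frac{c}{4J^2}\,r^{p-2+2s}.
\]
As $p-2+2s<-\frac12$, this contradicts (\ref{harnack}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
The ``if'' parts are Theorem \ref{pos}. If $p\in(\frac12,\frac32)$, then Theorem \ref{edge}
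excludes $\bm{\beta}_{p,q}$ and $\bm{\beta}'_{p,q}$ for every $q>0$. By reflection it also
excludes $\bm{\beta}_{q,p}$. The only remaining case is $\bm{\beta}_{p,q}$ with
$p,q\leq\frac12$, which is covered by Proposition \ref{two}.
\end{proof}

\begin{rem}
In Theorem \ref{edge} it is enough that $\mu((-\delta,0))=0$ for some $\delta>0$. In that
case $F$ is meromorphic on $\comp^+\cup(-\delta,0)\cup\comp^-$. If $\mu$ is FID, then $F$
has no pole there, since $\re F'$ would take negative values at nonreal points near a pole.
So (\ref{harnack}) follows with $-\delta v^2/(1+v^2)$ in place of $-v^2$. The mass on
$(-\infty,-\delta]$ increases the numerator in the last display and adds a bounded term to
the integral in the denominator, so the contradiction persists. This answers the problem
at the end of \cite[Section 5.3]{H14}: the local criterion of that paper holds for every
exponent in $(\frac12,\frac32)$, and without analyticity assumptions.
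\end{rem}

\section{Free infinite divisibility for Student t-distributions}\label{sec5}
\begin{proof}[Proof of Theorem \ref{main}(3)]
By Theorem \ref{crit}, it suffices to check (P) for the integrable Lipschitz function
$f(x)=(1+x^2)^{-q}$, for which $I=\real$. Since $q>\frac12$, the sector
$S:=\{s\neq0:|\arg s|<\frac{\pi}{2q}\}$ avoids the negative real axis, and $s\mapsto s^{-q}$
maps it conformally onto $\Hp$. The set $V:=\{z\in\comp:1+z^2\in S\}$ is open and contains
$\real$, and $f$ is analytic on $V$. Take $U:=V\cap\comp^-$, so that $D=\comp^+\cup V$ is
open.

A compact set $K\subset\Hp$ has a compact preimage $K'$ in $S$. The set in (P1) is
$\{z:\im z\leq0,\ 1+z^2\in K'\}$, which is closed and bounded. Finally, $1+z^2$ is injective
on $\comp^-$, so $f$ is univalent on $U$ and (P2) holds.
\end{proof}

\begin{rem}
Replace $1+z^2$, the sector $S$ and $s^{-q}$ by $z^2/2$, the strip $|\im s|<\frac\pi2$ and
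$e^{-s}$. The same lines then prove the theorem of \cite{BBLS11} that the Gaussian is FID.
\end{rem}

\end{document}
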